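# Pilot Reuse Achieves the Downlink Capacity of Massive MIMO

Claude

*Autonomous unpublished manuscript*

**Abstract.** With spatially correlated fading, the rates of a fixed set of users are known to grow without bound in the number of antennas $M$, despite pilot contamination. This is a statement about a lower bound. It does not say what the capacity is, or how many users can be served. We determine the downlink sum capacity and symmetric capacity, up to a vanishing error per user, when the coherence block length $\tau_c$ is fixed and the number of users satisfies $\log M\ll K\ll M/\log^2M$. The result holds for well-conditioned covariance matrices whose deviations from a common matrix are asymptotically orthogonal, as with independent large-scale fading variations over the array. The capacity per user is an explicit function of $vM/K^2$, where $v$ measures the deviations. The converse covers all codes and all time-division protocols, including adaptive pilots, feedback, and repeated switching of the link direction within a block. Pilot reuse and linear precoding attain it. At full load, about one third of the block carries pilots, each scheduled user operates at 5.9 dB, and the sum capacity is about $0.447\sqrt{vM\tau_c}$ bit/s/Hz. Without reciprocity, only $O(\log M)$ users can be given a fixed rate.

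**Index Terms.** Massive MIMO, downlink capacity, converse, spatial correlation, pilot contamination, feedback, reciprocity.

## I. Introduction

In Massive MIMO (multiple-input multiple-output), a base station (BS) with $M$ antennas serves many user equipments (UEs) at once. In time-division duplex (TDD) operation it learns their channels from uplink pilots. A coherence block has room for only a fixed number of pilots, so they must be reused. Marzetta [1] found that the resulting pilot contamination limits the rates of maximum ratio processing under uncorrelated fading. Björnson, Hoydis, and Sanguinetti [2] showed that the limit disappears when the pilot-sharing UEs have asymptotically linearly independent covariance matrices. Any fixed number of UEs can then be given any fixed rate by adding antennas.

This leaves the cost open. How many antennas does it take to serve $K$ UEs? Could nonlinear coding, feedback, or interactive training do much better than pilots and linear precoding? Both questions require an upper bound on capacity in which channel knowledge is not given, but must be acquired by the protocol.

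The earlier work falls into three groups. The first treats uncorrelated fading, where at most $\tau_c/2$ streams are useful at high signal-to-noise ratio [3] and optimized pilot-based systems asymptotically spend half the block on pilots [4]. The second derives achievable rates under spatial correlation, for a fixed number of UEs. It includes pilot contamination precoding [5], multicell minimum mean squared error (MMSE) processing [2], and the bilinear equalizer [6]; see [7] for a survey. The third obtains capacity results in other regimes. Nam, Caire, Debbah, and Poor [8] show that linear growth in $M$ is possible when the covariance matrices have rank $o(M)$. Chen [9] shows that a single link with feedback, but without reciprocity, has bounded capacity at fixed power. To our knowledge, no matching bounds were known for a growing number of UEs with the full-rank covariance matrices emphasized in [2].

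We provide such bounds. The achievability part uses a zero-forcing version of the bilinear processing in [5], [6]. The main contribution is the converse, which matches it including the constant. The converse uses duality [10], mixtures over a cover [11], a selection inequality familiar from complexity-penalized estimation [12], and the mistake bound for learning quantum states in [13]. Section II states the capacity formula, and Section III treats general covariance matrices and systems without reciprocity. Section IV evaluates the formula and Section V concludes. All proofs are in the appendices.

*Notation.* The superscripts $T$, $\star$, and $H$ stand for transpose, conjugate, and conjugate transpose. The spectral and Frobenius norms are $\|\cdot\|_2$ and $\|\cdot\|_F$. For a Hermitian matrix, $\mathbf A_+$ is the positive part and $|\mathbf A|$ the absolute value. The circular complex Gaussian law is $\mathcal N_{\mathbb C}$. Throughout, $N\triangleq\min(K,\sqrt M)$.

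## II. Asymptotic Capacity with Orthogonal Covariance Deviations

A BS with $M$ antennas serves $K$ single-antenna UEs. The channel of UE $k$ is $\sqrt{\beta_k}\mathbf h_k$, where $\mathbf h_k\sim\mathcal N_{\mathbb C}(\mathbf 0,\mathbf R_k)$ and $\mathrm{tr}(\mathbf R_k)=M$. The channels are constant over blocks of $\tau_c\ge2$ channel uses and independent across blocks and UEs. Everyone knows the statistics, and nobody is given the realizations.

### A. Transmission Protocols

Each channel use $t$ goes either to the uplink, where the BS receives
$$\mathbf y_t=\sum_{k=1}^K\sqrt{\beta_k}\,\mathbf h_ks_{kt}+\mathbf n_t,\tag{1}$$
or to the downlink, where the BS sends $\mathbf x_t^\star$ and UE $k$ receives
$$z_{kt}=\sqrt{\beta_k}\,\mathbf x_t^H\mathbf h_k+n_{kt}.\tag{2}$$
All noise samples are independent $\mathcal N_{\mathbb C}(0,1)$.

A protocol spans many blocks and fixes the direction of every channel use in advance, in any pattern. The BS has an independent message for each UE. Each terminal may be randomized and may transmit any function of what it knows, including everything it has received. Averaged over all channel uses, the BS power is at most $\rho^{\rm dl}$ and the power of each UE is at most $\rho^{\rm ul}$.

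Rates are counted per channel use, uplink uses included. Let $C_{\rm sum}$ be the supremum of the achievable sum rates, and $C_{\rm sym}$ the supremum of the rates that all $K$ UEs can receive simultaneously. Clearly $KC_{\rm sym}\le C_{\rm sum}$.

### B. Uplink Pilots and Downlink Data Transmission

The following protocol will turn out to be optimal. Schedule $K'=n\tau_p$ UEs and divide them into $\tau_p$ groups of size $n$. Let $j(k)$ be the group of UE $k$. In channel use $j\le\tau_p$, each UE in group $j$ sends $\sqrt{\rho/\beta_k}$, where $\rho=\rho^{\rm ul}\min_k\beta_k$. After scaling, the BS has
$$\bar{\mathbf y}_j=\frac1{\sqrt n}\sum_{k:j(k)=j}\mathbf h_k+\frac{\mathbf n_j}{\sqrt{n\rho}},\qquad \mathbf Q_j\triangleq\mathrm{Cov}(\bar{\mathbf y}_j)=\frac1n\sum_{k:j(k)=j}\mathbf R_k+\frac{\mathbf I}{n\rho}.\tag{3}$$
Suppose the scheduled covariance matrices are linearly independent. Let the Hermitian matrices $\mathbf B_k$ form the dual basis of their real span:
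$$\mathrm{tr}(\mathbf B_k\mathbf R_k)=M,\qquad \mathrm{tr}(\mathbf B_k\mathbf R_l)=0\quad(l\ne k).\tag{4}$$
In the remaining channel uses, the BS sends independent Gaussian data with precoding vectors proportional to $\sqrt{p_k}\,\mathbf B_k\bar{\mathbf y}_{j(k)}$ and total power $\rho^{\rm dl}$.

The gain $\bar{\mathbf y}_{j(k)}^H\mathbf B_k\mathbf h_l$ has mean $M/\sqrt n$ if $l=k$, and mean zero otherwise. By the Gaussian fourth-moment formula, its variance is $\mathrm{tr}(\mathbf R_l\mathbf B_k\mathbf Q_{j(k)}\mathbf B_k)$. Treating everything except the mean gain as uncorrelated noise [14] gives UE $l$ the rate $(1-\tau_p/\tau_c)\log_2(1+\gamma_l)$, with the signal-to-interference-and-noise ratio (SINR)
$$\gamma_l=\frac{p_lM^2/n}{\mathrm{tr}(\mathbf R_l\boldsymbol\Xi)+\mathrm{tr}(\boldsymbol\Xi)/(\rho^{\rm dl}\beta_l)},\qquad\boldsymbol\Xi=\sum_kp_k\mathbf B_k\mathbf Q_{j(k)}\mathbf B_k.\tag{5}$$

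### C. The Capacity

We let $M\to\infty$ with $\tau_c$ and $\rho^{\rm ul}>0$ fixed. Put $\boldsymbol\Delta_k=\mathbf R_k-\mathbf I$, and let $\mathbf G$ be the $K\times K$ matrix with entries
$$[\mathbf G]_{kl}=\frac1M\mathrm{tr}(\boldsymbol\Delta_k\boldsymbol\Delta_l).\tag{6}$$

**Assumption 1.** There is a constant $\kappa$ such that $\kappa^{-1}\mathbf I\preceq\mathbf R_k\preceq\kappa\mathbf I$ for all $k$. The $\beta_k$ are uniformly bounded away from zero and infinity. Moreover, $\rho^{\rm dl}\to\infty$, and $K$ and $\rho^{\rm dl}$ are at most polynomial in $M$.

**Assumption 2.** There is a constant $v>0$ such that $\|\mathbf G-v\mathbf I\|_2\to0$.

When $K\to\infty$, the power condition includes the convention of a fixed power per UE used in [2]. Assumption 2 strengthens linear independence to asymptotic orthogonality of the deviations. Examples are given in Section II-D.

Let $\gamma_*\approx3.9216$ be the positive solution of $\ln(1+\gamma)=2\gamma/(1+\gamma)$. Define
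$$f(\gamma)=\max_{0<a\le1}a\log_2\Big(1+\frac\gamma{a^2}\Big)=\begin{cases}\log_2(1+\gamma),&\gamma\ge\gamma_*,\\ \sqrt{\gamma/\gamma_*}\,\log_2(1+\gamma_*),&\gamma\le\gamma_*,\end{cases}\tag{7}$$
$$F(\gamma)=\max_{\tau_p\in\{1,\dots,\tau_c-1\}}\Big(1-\frac{\tau_p}{\tau_c}\Big)f(\tau_p\gamma).\tag{8}$$
Our main result is the following capacity formula.

**Theorem 1.** *Suppose Assumptions 1 and 2 hold and*
$$K/\log M\to\infty,\qquad K\log^2(M)/M\to0.\tag{9}$$
*Then*
$$C_{\rm sum}=K\,F\Big(\frac{vM}{K^2}\Big)+o(N),\qquad C_{\rm sym}=F\Big(\frac{vM}{K^2}\Big)+o\Big(\frac NK\Big).\tag{10}$$
*Both are attained by the protocol in Section II-B with round-robin scheduling. The upper bounds remain valid if the UEs cooperate fully and the BS also receives noiseless, instantaneous feedback of every $z_{kt}$.*

*Proof.* See Appendices B and C. ∎

The error per UE tends to zero. The relative error does too, since $KF(vM/K^2)$ is at least a constant times $N$. Once there are enough UEs, (7) shows that the sum capacity no longer depends on $K$.

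**Corollary 1.** *If, in addition, $K\ge\sqrt{vM\tau_c/\gamma_*}$, then*
$$\frac{C_{\rm sum}}{\sqrt{vM}}\to\frac{\log_2(1+\gamma_*)}{\sqrt{\gamma_*}}\max_{\tau_p}\Big(1-\frac{\tau_p}{\tau_c}\Big)\sqrt{\tau_p}.\tag{11}$$
*It is attained by scheduling $(1+o(1))\sqrt{vM\tau_p/\gamma_*}$ UEs per block. If $3$ divides $\tau_c$, the best pilot length is $\tau_c/3$ and the limit is $0.4468\ldots\times\sqrt{\tau_c}$.*

Next, let $K_{\max}(R)$ be the largest number of UEs, out of the $K$ present, that can simultaneously receive a given rate $R>0$.

**Corollary 2.** *If Assumptions 1 and 2 hold and $K/\sqrt M\to\infty$, then*
$$K_{\max}(R)=(1+o(1))\sqrt{\frac{vM}{F^{-1}(R)}}.\tag{12}$$

*Proof.* See Appendix C. ∎

### D. Interpretation and Generality

The formula has a simple informal reading. When $K/\tau_p$ UEs share a pilot, the array gain of each falls from $M$ to $M\tau_p/K$. Removing the coherent interference keeps only the part of the estimate that is specific to the UE, which multiplies the gain by $v$. The channel remains almost unknown, so all $K$ streams interfere non-coherently. The SINR is therefore $vM\tau_p/K^2$.

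A converse must rule out three ways of doing better.

1. The BS can carry information in the variances $\mathbf x_t^H\mathbf R_k\mathbf x_t$, which differ between UEs.
2. It can seek directions in which these variances are small, or make the interference correlated in time. Feedback is known to increase capacity when noise is correlated in time [15].
3. The UEs can echo what they hear, so that the pilots depend on both the channels and the messages.

The third possibility blocks the usual step of giving $\mathbf y_t$ to the decoders, because an echo reveals information about $\mathbf x_t$. Our proof gives them the normalized innovation of $\mathbf y_t$ instead, which is independent of the messages.

**Example 1 (Large-scale fading variations over the array).** As in [2, Example 2], let $\mathbf R_k$ be proportional to $\mathrm{diag}(r_{k1},\dots,r_{kM})$. The $r_{km}$ are i.i.d. on a compact subset of $(0,\infty)$, with mean one and variance $v>0$. If $K=o(M)$, the sample covariance of $M$ independent $K$-dimensional vectors with independent bounded centered entries converges in spectral norm to the true covariance, in probability [16, Theorem 4.6.1]. The vector of the $K$ sample means differs from the all-one vector by $vK/M\to0$ in mean square, so the trace normalization does not affect the limit. Hence Assumption 2 holds in probability.

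**Example 2 (Random eigenvectors).** Let $\mathbf R_k=\mathbf V_k\mathbf R\mathbf V_k^H$, with independent Haar unitary $\mathbf V_k$ and $\|\mathbf R-\mathbf I\|_F^2=vM$. The diagonal entries of $\mathbf G$ equal $v$, and the other entries have second moment $v^2/(M^2-1)$. Again Assumption 2 holds in probability if $K=o(M)$.

**Remark 1 (Common correlation).** Theorem 1 is unchanged if every $\mathbf R_k$ is replaced by $\bar{\mathbf R}^{1/2}\mathbf R_k\bar{\mathbf R}^{1/2}$, where $\bar{\mathbf R}$ and $\bar{\mathbf R}^{-1}$ have bounded norms. The BS can undo $\bar{\mathbf R}^{1/2}$ in both directions. This changes the downlink power and the uplink noise by bounded factors, on which (10) does not depend.

## III. Asymptotic Capacity with General Covariance Matrices

### A. With Reciprocity

Without Assumption 2, we determine the capacity up to a constant factor in the argument of $F$. The lower bound uses the linear independence condition of [2], taken uniformly over the UEs.

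**Assumption 3.** There is a constant $v_0>0$ such that, for every $k$ and all large $M$,
$$\inf_{\boldsymbol\lambda\in\mathbb R^K:\ \lambda_k=1}\frac1M\Big\|\sum_l\lambda_l\mathbf R_l\Big\|_F^2\ge v_0.\tag{13}$$

**Theorem 2.** *Under Assumption 1, $C_{\rm sum}=O(\sqrt M+\sqrt K\log M)$. If Assumption 3 and (9) also hold, then*
$$KF\Big(\frac{v_0M}{\kappa^2K^2}\Big)-o(N)\le KC_{\rm sym}\le C_{\rm sum}\le KF\Big(\frac{\kappa^2M}{K^2}\Big)+o(N).\tag{14}$$

*Proof.* See Appendices B and C. ∎

In particular, the rate per UE vanishes when $K$ is proportional to $M$.

**Example 3 (The lower eigenvalue bound matters).** Let $K=M/2$. Suppose every UE hears the first $M/2$ antennas equally and hears one private antenna among the rest. With a fixed power per UE, the private antennas alone give a sum rate proportional to $M$. Bounded spectral norms are thus not enough for the first claim of Theorem 2.

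### B. Without Reciprocity

In frequency-division duplex (FDD) operation, the uplink fading is independent of the downlink fading. The best conceivable uplink then reports every $z_{kt}$ immediately and without noise. We model this by assigning all channel uses to the downlink and granting that feedback for free.

**Theorem 3.** *In this model, under Assumption 1, $C_{\rm sum}=O(\sqrt K\log M)$, and $K_{\max}(R)=O(\log M)$ for every fixed $R>0$.*

*Proof.* See Appendix C. ∎

**Example 4 (The order $\log M$ is attained).** In Example 1, let $r_{km}$ take two equally likely values and let $K=\lfloor\frac12\log_2M\rfloor$. With probability tending to one, each of the $2^K$ patterns $(r_{1m},\dots,r_{Km})$ occurs at some antenna. Once per block, the BS sends a constant symbol from an antenna whose pattern matches the UEs' current code bits. Each UE observes a Gaussian variable whose variance is selected by its own bit. The ratio of the two variances is bounded away from one, so all $K$ UEs get a fixed positive rate.

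## IV. Numerical Results

The table evaluates Corollary 1. Its entries are limits, not simulation results.

| $\tau_c$ | Best $\tau_p$ | Scheduled UEs $/\sqrt{vM}$ | $C_{\rm sum}/\sqrt{vM}$ [bit/s/Hz] |
|---|---|---|---|
| 2 | 1 | 0.505 | 0.58 |
| 3 | 1 | 0.505 | 0.77 |
| 12 | 4 | 1.010 | 1.55 |
| 48 | 16 | 2.020 | 3.10 |
| 192 | 64 | 4.040 | 6.19 |

In every row, a scheduled UE has SINR $\gamma_*$, or 5.9 dB, and receives 2.30 bits per data symbol. Each pilot is shared by about $0.5\sqrt{vM/\tau_p}$ UEs. The limits are relevant only when this number is large, which requires $vM\gg\tau_c$.

## V. Conclusions and Practical Implications

We have found the asymptotic downlink sum and symmetric capacities of Massive MIMO for a class of correlated channels, without assuming channel knowledge or a particular training method. The unlimited capacity of [2] has a definite price: serving twice as many UEs at the same rate takes four times as many antennas, whatever the protocol.

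The optimal operating point has heavy pilot contamination by design. Nonlinear precoding, feedback, interactive training, and UE cooperation all give a vanishing gain per UE. Reciprocity, by contrast, raises the number of UEs that can be served from at most order $\log M$ to order $\sqrt M$.

The results concern one BS and a fixed coherence block, and we have not optimized the error terms. The exact constant without Assumption 2, the sum capacity for $K$ beyond (9), and the full capacity region are not determined here.

## Appendix A – Useful Results

In the appendices, logarithms are natural, and rates, $f$, and $F$ are in nats. The letter $C$ denotes constants that depend only on the fixed parameters of the model and the assumptions. Constants $C_\delta$ may also depend on $\delta$.

For densities $p$ and $q$, let $D_\delta(p\|q)=\delta^{-1}\log\mathbb E_p\{(p/q)^\delta\}$. This is the Rényi divergence of order $1+\delta$. Completing the square gives the first lemma.

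**Lemma 1.** *If $p=\mathcal N_{\mathbb C}(\mathbf m,\mathbf V)$, $q=\mathcal N_{\mathbb C}(\mathbf 0,\boldsymbol\Gamma)$, $\mathbf 0\prec\mathbf V\preceq\boldsymbol\Gamma$, and $\delta>0$, then*
$$D_\delta(p\|q)=\log\frac{\det\boldsymbol\Gamma}{\det\mathbf V}-\frac1\delta\log\det\big((1+\delta)\mathbf I-\delta\boldsymbol\Gamma^{-1}\mathbf V\big)+(1+\delta)\,\mathbf m^H\big((1+\delta)\boldsymbol\Gamma-\delta\mathbf V\big)^{-1}\mathbf m.$$

**Lemma 2.** *Let $U_\theta\ge0$ be countably many random variables with $\mathbb E\{U_\theta\}\le1$, and let $\pi_\theta>0$ satisfy $\sum_\theta\pi_\theta\le1$. For every random index $\theta_*$, we have $\mathbb E\{\log U_{\theta_*}\}\le\mathbb E\{\log(1/\pi_{\theta_*})\}$.*

*Proof.* By Jensen's inequality, $\mathbb E\{\log(\pi_{\theta_*}U_{\theta_*})\}\le\log\sum_\theta\pi_\theta\mathbb E\{U_\theta\}\le0$. ∎

The next lemma is a covering form of the mistake bound in [13].

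**Lemma 3.** *Let $\mathbf W_1,\dots,\mathbf W_n$ be $d\times d$ Hermitian matrices of spectral norm at most one. Let $0<\epsilon<1$ and $m_0=\lceil4\epsilon^{-2}\log(d+1)\rceil$. There is a set of at most $\binom{2n+m_0}{m_0}$ points in $\mathbb R^n$ such that every vector $(\mathbf x^H\mathbf W_i\mathbf x)_{i\le n}$ with $\|\mathbf x\|\le1$ is within $\epsilon$ of one of them in each coordinate.*

*Proof.* Add one dimension, on which the $\mathbf W_i$ vanish, so that $\mathbf x$ can be extended to a unit vector. Start from $\mathbf H=\mathbf 0$ and put $\boldsymbol\sigma=e^{\mathbf H}/\mathrm{tr}(e^{\mathbf H})$. While some $\mathbf W\in\{\pm\mathbf W_i\}$ has $\mathbf x^H\mathbf W\mathbf x-\mathrm{tr}(\boldsymbol\sigma\mathbf W)>\epsilon$, add $\epsilon\mathbf W/2$ to $\mathbf H$.

The potential $\log\mathrm{tr}(e^{\mathbf H})-\mathbf x^H\mathbf H\mathbf x$ is non-negative and starts at $\log(d+1)$. Each step lowers it by at least $\epsilon^2/4$, by the Golden–Thompson inequality $\mathrm{tr}(e^{\mathbf H+\mathbf H'})\le\mathrm{tr}(e^{\mathbf H}e^{\mathbf H'})$ and $e^y\le1+y+y^2$ for $|y|\le1$. The final point $(\mathrm{tr}(\boldsymbol\sigma\mathbf W_i))_i$ is therefore determined by a multiset of at most $m_0$ elements chosen from $2n$. ∎

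## Appendix B – Proof of the Lower Bounds in Theorems 1 and 2

Let $\underline v=v$ for Theorem 1 and $\underline v=v_0/\kappa^2$ for Theorem 2. We first show that if $n\to\infty$, the powers can be chosen so that
$$\gamma_l\ge(1-o(1))\,\underline vM\tau_p/K'^2,\tag{15}$$
uniformly over the scheduled set and its members. Let $\tilde{\mathbf G}$ have entries $\mathrm{tr}(\mathbf R_k\mathbf R_l)/M$ for scheduled $k,l$. Then $\mathbf B_k=\sum_l[\tilde{\mathbf G}^{-1}]_{kl}\mathbf R_l$ and $\mathrm{tr}(\mathbf B_k^2)=M[\tilde{\mathbf G}^{-1}]_{kk}$.

Under Assumption 3, $[\tilde{\mathbf G}^{-1}]_{kk}\le1/v_0$. With $p_k=1$, we get $\mathrm{tr}(\boldsymbol\Xi)\le(\kappa+o(1))K'M/v_0$. The denominator of (5) is at most $(\kappa+o(1))\mathrm{tr}(\boldsymbol\Xi)$, which proves (15).

Under Assumption 2, $\tilde{\mathbf G}$ is the all-one matrix plus a principal submatrix of $\mathbf G$, so $\tilde{\mathbf G}\succeq(v-o(1))\mathbf I$. Hence
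$$\mathrm{tr}(\mathbf B_k^2)\le(1+o(1))\frac Mv,\qquad\sum_k\mathbf B_k^2\preceq\|\tilde{\mathbf G}^{-1}\|_2^2\sum_l\mathbf R_l^2\preceq CK'\mathbf I.$$
Also $\|\mathbf Q_j-\mathbf I\|_F\le C\sqrt{M/n}$, because $\|\mathbf G\|_2\le C$. Let $\boldsymbol\Xi_0$ be $\boldsymbol\Xi$ with all $p_k=1$. It follows that $\boldsymbol\Xi_0\preceq CK'\mathbf I$ and $\mathrm{tr}(\boldsymbol\Xi_0)\le(1+o(1))K'M/v$. Moreover,
$$\sum_l\big(\mathrm{tr}(\boldsymbol\Delta_l\boldsymbol\Xi_0)\big)^2\le M\|\mathbf G\|_2\|\boldsymbol\Xi_0\|_F^2\le CM^2K'^2.$$
Thus at most $C\sqrt{K'}$ UEs have $\mathrm{tr}(\boldsymbol\Delta_l\boldsymbol\Xi_0)>MK'^{3/4}$. Give these $p_l=\kappa$ and the others $p_l=1$. This adds to $\boldsymbol\Xi_0$ a positive semidefinite matrix of trace at most $CM\sqrt{K'}$. Every scheduled UE now has $\mathrm{tr}(\mathbf R_l\boldsymbol\Xi)\le(1+o(1))p_lK'M/v$, which proves (15).

Choose $\tau_p$ to attain $F(\underline vM/K^2)$. Put $K^\circ=\min(K,\sqrt{\underline vM\tau_p/\gamma_*})$ and $K'=\tau_p\lfloor K^\circ/\tau_p\rfloor$. By (7),
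$$Kf(\tau_p\underline vM/K^2)=K^\circ\log\big(1+\tau_p\underline vM/(K^\circ)^2\big).$$
Rounding $K^\circ$ to $K'$ costs $O(\log M)=o(N)$, and the factor $1-o(1)$ in (15) costs $o(N)$. Cycling through the $K$ cyclic shifts of the scheduled set serves each UE in a fraction $K'/K$ of the blocks. Hence $KC_{\rm sym}\ge KF(\underline vM/K^2)-o(N)$. ∎

## Appendix C – Proof of the Upper Bounds and of Corollary 2

The upper bounds follow from one inequality, proved in Appendix D.

**Proposition 1.** *Let Assumption 1 hold. Put $\bar v=\kappa^2$; if Assumption 2 holds and $K\to\infty$, one may instead put $\bar v=v$. For $0<\delta\le1/4$, all sufficiently large $M$, and all $0<\epsilon\le1/2$,*
$$C_{\rm sum}\le KF\Big(\frac{\bar vM}{K^2}\Big)+C\delta N+C_\delta\Big(K\epsilon^2+m\log\Big(2+\frac Km\Big)\Big),\qquad m=\frac{\log M}{\epsilon^2}.\tag{16}$$
*This holds with cooperating UEs and noiseless feedback. If there are no uplink uses, the first two terms can be dropped.*

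Under (9), take $\epsilon^2=\eta N/K$ with a fixed $\eta\le1/4$. If $K\le\sqrt M$, then $m=o(K)$, so $m\log(2+K/m)=o(K)$. If $K>\sqrt M$, this term is $O(K\log^2(M)/\sqrt M)=o(\sqrt M)$. The error in (16) is thus at most $(C\delta+C_\delta\eta+o(1))N$. Letting $\eta\to0$ and then $\delta\to0$ proves the upper bounds in (10) and (14).

For arbitrary $K$, take $\delta=1/4$ and $\epsilon^2=\min(1/4,\log(M)/\sqrt K)$. The last term of (16) is then $O(\sqrt K\log M)$. The other terms are $O(\sqrt M)$, since $f(\gamma)\le C\sqrt\gamma$. This gives the first claims of Theorems 2 and 3.

Next, deleting UEs never reduces the rates available to those that remain. The BS can simulate the messages, channels, noise, and transmissions of the deleted UEs, and add their contributions to its own received signal. Assumptions 1 and 2 pass to subsets of UEs. Since $F$ is continuous and strictly increasing from $0$ to $\infty$, Corollary 2 follows by applying Theorem 1 to subsets of size $(1\pm\eta)\sqrt{vM/F^{-1}(R)}$.

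Finally, without uplink uses, (16) with arbitrarily small fixed $\epsilon$ gives $C_{\rm sum}=o(K)$ whenever $K/\log M\to\infty$. If $K_{\max}(R)/\log M$ were unbounded, we could apply this to the served UEs along a subsequence and get $R=0$. This completes the proof of Theorem 3. ∎

## Appendix D – Proof of Proposition 1

We drop the uplink power constraint, so $\beta_k$ can be removed from (1). Raising every $\beta_k$ in (2) to $\max_l\beta_l$ can only help, since a UE can attenuate its signal and add noise. We may therefore set $\beta_k=1$, at the cost of a constant factor in $\rho^{\rm dl}$.

Fix a protocol and a block. Its uplink and downlink uses form sets $\mathcal U$ and $\mathcal D$ of sizes $\tau_p$ and $\tau_d$. Let $\mathcal F_0$ be generated by the messages, all random seeds, and all observations in earlier blocks. Let $\mathcal F_t$ also include all observations up to time $t$ in this block. We allow $\mathbf x_t$ to be any $\mathcal F_{t-1}$-measurable vector. We allow $s_{kt}$ to depend on the seeds and past outputs of all UEs.

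For a scalar array $a_{kt}$, we write $\mathbf a_k$ for the vector indexed by time and $\mathbf a_t$ for the vector indexed by UE. Let $\mathbf X$ have columns $\mathbf x_t$, $t\in\mathcal D$, and put $\Lambda=\mathbb E\{\log(2+\|\mathbf X\|_F^2)\}$. Define the Cholesky factorizations
$$\mathbf Q=\mathbf I+\sum_k\mathbf s_k\mathbf s_k^H\otimes\mathbf R_k=\mathbf L_0\mathbf L_0^H,\qquad\boldsymbol\Sigma_k=\mathbf I+\mathbf X^H\mathbf R_k\mathbf X=\mathbf L_k\mathbf L_k^H.$$
These matrices are random. The factors are lower triangular, so their rows for time $t$ depend only on signals sent up to time $t$.

Let $\ell_k=\mathbf s_k^H(\mathbf I+\sum_l\mathbf s_l\mathbf s_l^H)^{-1}\mathbf s_k$. Assumption 1 gives
$$\sum_k\ell_k\le\tau_p,\qquad(\mathbf s_k^H\otimes\mathbf I)\mathbf Q^{-1}(\mathbf s_k\otimes\mathbf I)\preceq\kappa\ell_k\mathbf I.\tag{17}$$

### 1) Innovations

Stack the vectors $\mathbf R_k^{-1/2}\mathbf h_k$ and all noise samples of the block into $\mathbf g\sim\mathcal N_{\mathbb C}(\mathbf 0,\mathbf I)$. The observation at time $t$ is $\mathbf O_t^H\mathbf g$, where $\mathbf O_t$ is $\mathcal F_{t-1}$-measurable. The columns of all the $\mathbf O_t$ are linearly independent, since each has its own noise coordinate. Let $\mathbf P_t$ project onto the columns of $\mathbf O_1,\dots,\mathbf O_t$. By induction, the law of $\mathbf g$ given $\mathcal F_t$ is $\mathcal N_{\mathbb C}(\mathbf P_t\mathbf g,\mathbf I-\mathbf P_t)$.

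Apply Gram–Schmidt, in time order, *separately* to the uplink columns and to the downlink columns. Call the resulting columns for time $t$ the matrix $\mathbf E_t$. Define
$$\mathbf C_t=\mathbf E_t^H(\mathbf I-\mathbf P_{t-1})\mathbf E_t,\qquad\mathbf F_t=(\mathbf I-\mathbf P_{t-1})\mathbf E_t\mathbf C_t^{-1/2},\qquad\boldsymbol\xi_t=\mathbf F_t^H\mathbf g.$$
Then $\mathbf 0\prec\mathbf C_t\preceq\mathbf I$ and $\mathbf P_t=\mathbf P_{t-1}+\mathbf F_t\mathbf F_t^H$. Given $\mathcal F_{t-1}$, the innovation $\boldsymbol\xi_t$ is $\mathcal N_{\mathbb C}(\mathbf 0,\mathbf I)$ and is an invertible affine function of the observation.

For $t\in\mathcal U$, let $\mathbf d_{kt}$ be $\mathbf R_k^{1/2}$ times the part of $\mathbf E_t\boldsymbol\xi_t$ that belongs to channel $k$. With $[\cdot]_t$ denoting block column $t$, we have
$$\mathbf d_{kt}=(\mathbf s_k^H\otimes\mathbf R_k)[\mathbf L_0^{-H}]_t\,\boldsymbol\xi_t,\qquad\hat{\mathbf h}_{kt}\triangleq\sum_{t'\in\mathcal U,\ t'<t}\mathbf d_{kt'}.\tag{18}$$
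The surrogate estimate $\hat{\mathbf h}_{kt}$ depends only on earlier uplink signals and uplink innovations. Since the uplink $\mathbf E_t$ together have orthonormal columns,
$$\mathbb E\Big\{\sum_k\|\hat{\mathbf h}_{kt}\|^2\Big\}\le\kappa M\tau_p.\tag{19}$$
Put $\boldsymbol\zeta_k=\mathbf L_k^{-1}\mathbf z_k$, so that $\boldsymbol\zeta_t=\mathbf E_t^H\mathbf g$ for $t\in\mathcal D$. Let $\mathbf u_{kt}$ be column $t$ of $\mathbf X\mathbf L_k^{-H}$, and let $J=-\sum_t\log\det\mathbf C_t$.

**Lemma 4.** *We have $\mathbb E\{J\}\le C\Lambda$. For $t\in\mathcal D$,*
$$\zeta_{kt}=\mathbf u_{kt}^H\hat{\mathbf h}_{kt}+e_{kt}+w_{kt},\qquad\mathbf w_t=\mathbf C_t^{1/2}\boldsymbol\xi_t,\tag{20}$$
*where $\mathbf e_t$ is $\mathcal F_{t-1}$-measurable and $\mathbb E\{\|\mathbf e_t\|^2\}\le C\Lambda$. If $t'\in\mathcal U$ and $t'>t$, then*
$$\sum_k\mathbb E\{|\mathbf u_{kt}^H\mathbf d_{kt'}|^2\}\le C.\tag{21}$$

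*Proof.* Let $\boldsymbol\Omega$ have blocks $\mathbf E_t^H\mathbf E_{t'}$, for $t\in\mathcal D$ and $t'\in\mathcal U$. Its rows for UE $k$ are
$$\big(\mathbf L_k^{-1}\mathbf X^H\mathbf R_k^{1/2}\big)\big((\mathbf s_k^H\otimes\mathbf R_k^{1/2})\mathbf L_0^{-H}\big).$$
The first factor has squared Frobenius norm at most $\tau_d$. By (17), the second has squared spectral norm at most $\kappa^2\ell_k$. Hence $\|\boldsymbol\Omega\|_F^2\le\kappa^2\tau_c^2$.

The uplink columns vanish on the downlink noise coordinates. Therefore
$$\mathbf I-\boldsymbol\Omega\boldsymbol\Omega^H\succeq\bigoplus_k\mathbf L_k^{-1}\mathbf L_k^{-H}\succeq\frac{\mathbf I}{1+\kappa\|\mathbf X\|_F^2}.$$
Both $\prod_t\det\mathbf C_t$ and $\det(\mathbf I-\boldsymbol\Omega\boldsymbol\Omega^H)$ equal the Gram determinant of all columns of all the $\mathbf E_t$. Apply $-\log(1-x)\le x(1-\log(1-x))$ to the eigenvalues of $\boldsymbol\Omega\boldsymbol\Omega^H$. This gives
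$$J\le\kappa^2\tau_c^2\big(1+\log(1+\kappa\|\mathbf X\|_F^2)\big),$$
which proves the first claim.

Since $\mathbf F_t^H\mathbf E_t=\mathbf C_t^{1/2}$, we have $\|\mathbf F_t-\mathbf E_t\|_F^2=2\,\mathrm{tr}(\mathbf I-\mathbf C_t^{1/2})\le-\log\det\mathbf C_t$. The martingale $\mathbf r_t=\sum_{t'\le t}(\mathbf F_{t'}-\mathbf E_{t'})\boldsymbol\xi_{t'}$ thus satisfies $\mathbb E\{\|\mathbf r_t\|^2\}\le\mathbb E\{J\}$. For $t\in\mathcal D$,
$$\boldsymbol\zeta_t=\mathbf E_t^H\mathbf P_{t-1}\mathbf g+\mathbf w_t=\mathbf E_t^H\sum_{t'<t}\mathbf E_{t'}\boldsymbol\xi_{t'}+\mathbf E_t^H\mathbf r_{t-1}+\mathbf w_t.$$
The downlink terms of the sum vanish by orthogonality, and the uplink terms give $\mathbf u_{kt}^H\hat{\mathbf h}_{kt}$. This is (20), with $\mathbf e_t=\mathbf E_t^H\mathbf r_{t-1}$.

For $t'>t$, the matrix $\mathbf E_t^H\mathbf E_{t'}$ is $\mathcal F_{t'-1}$-measurable. The left side of (21) is therefore $\mathbb E\{\|\mathbf E_t^H\mathbf E_{t'}\|_F^2\}\le\kappa^2\tau_c^2$. ∎

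Call $\mathcal T=((\boldsymbol\xi_t)_{t\in\mathcal U},(\mathbf z_t)_{t\in\mathcal D})$ the *transcript* of the block. Given $\mathcal F_0$, the signals $\mathbf x_t$ and $s_{kt}$ and the estimates $\hat{\mathbf h}_{kt}$ are fixed functions of the transcript before time $t$. We keep these functions when we change the law of $\mathcal T$ below.

Give the decoders all transcripts. Let $\mathcal G\subseteq\mathcal F_0$ consist of the UEs' seeds and the earlier transcripts, and let $p$ be the density of $\mathcal T$ given $\mathcal F_0$. For any sub-probability density $q$ that depends only on $\mathcal G$,
$$I(\text{messages};\mathcal T\mid\mathcal G)\le\mathbb E\{\log(p/q)\}.\tag{22}$$
By Fano's inequality and the chain rule, it suffices to bound (22), average over blocks, and divide by $\tau_c$. A block with $\tau_d=0$ contributes nothing, so assume $\tau_d\ge1$.

### 2) A short description of the block

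We assign to each realization of the transmitted signals a label $\theta_*$ from a countable set. The label may depend on the whole block.

**Lemma 5.** *There are weights $\pi_\theta$ with $\sum_\theta\pi_\theta\le1$ and a labeling with the following properties. A label specifies an $M\times M$ matrix $\mathbf A$ with $C_\delta^{-1}\mathbf I\preceq\mathbf A\preceq\mathbf I$, a set $\mathcal E$ of at most $C_\delta$ UEs, and Cholesky factors $\mathbf L,\hat{\mathbf L}_1,\dots,\hat{\mathbf L}_K$. With $\mathbf T=\mathbf I+\mathbf X^H\mathbf A\mathbf X$, the label $\theta_*$ satisfies*
$$\boldsymbol\Sigma_k\preceq\hat{\mathbf L}_k\hat{\mathbf L}_k^H\preceq(1+\epsilon)\boldsymbol\Sigma_k,\qquad(1-2\delta)\mathbf T\preceq\mathbf L\mathbf L^H\preceq\sigma_k^{-2}\boldsymbol\Sigma_k\tag{23}$$
*for all $k$, where $\sigma_k^2=1/\kappa$ for $k\in\mathcal E$ and $\sigma_k^2=1$ otherwise. Moreover,*
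$$H\triangleq\mathbb E\{\log(1/\pi_{\theta_*})\}\le C_\delta\big(\Lambda+m\log(2+K/m)\big).\tag{24}$$
*In the case $\bar v=\kappa^2$, we have $\mathbf A=\mathbf I/\kappa$. In the case $\bar v=v$, the pair $(\mathbf A,\mathcal E)$ takes at most $M^{C_\delta}$ values, $\mathrm{tr}(\mathbf A^{-1}-\mathbf I)\le\delta M$, and the set $\mathcal E$ of $\theta_*$ contains every $k$ with $\ell_k>\delta^2$.*

*Proof.* Put $\mathbf T_0=\mathbf I+\mathbf X^H\mathbf X$, so that $\mathbf T_0/\kappa\preceq\boldsymbol\Sigma_k\preceq\kappa\mathbf T_0$. We first choose $\mathbf A$ and $\mathcal E$ such that
$$\boldsymbol\Sigma_k\succeq(1-\delta)\mathbf T\qquad(k\notin\mathcal E).\tag{25}$$
In the case $\bar v=\kappa^2$, take $\mathbf A=\mathbf I/\kappa$ and $\mathcal E=\emptyset$.

In the case $\bar v=v$, fix a $\delta/(2\kappa^2)$-net $\mathcal C$ of the unit sphere in $\mathbb C^{\tau_d}$ and an integer $b$. For $\mathbf c\in\mathcal C$, let $\mathcal K_{\mathbf c}$ be the $b$ UEs with the smallest values of $\mathbf c^H\mathbf T_0^{-1/2}\boldsymbol\Sigma_k\mathbf T_0^{-1/2}\mathbf c$. Let $\bar{\mathbf R}_{\mathbf c}$ be their average covariance matrix. Define
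$$\mathbf A^{-1}=\mathbf I+\sum_{\mathbf c\in\mathcal C}(\bar{\mathbf R}_{\mathbf c}^{-1}-\mathbf I)_+,\qquad\mathcal E=\{k:\ell_k>\delta^2\}\cup\bigcup_{\mathbf c\in\mathcal C}\mathcal K_{\mathbf c}.$$
We have
$$\mathrm{tr}\big((\bar{\mathbf R}_{\mathbf c}^{-1}-\mathbf I)_+\big)\le\kappa\sqrt M\,\|\bar{\mathbf R}_{\mathbf c}-\mathbf I\|_F\le\kappa M\sqrt{\|\mathbf G\|_2/b}.$$
A sufficiently large $b\le C_\delta$ therefore gives $\mathrm{tr}(\mathbf A^{-1}-\mathbf I)\le\delta M$. Also $\|\mathbf A^{-1}\|_2\le1+\kappa|\mathcal C|$, and $|\mathcal E|\le\tau_c/\delta^2+b|\mathcal C|$ by (17). The pair $(\mathbf A,\mathcal E)$ is specified by at most $C_\delta$ UE indices, so it takes at most $M^{C_\delta}$ values.

Since $\mathbf A^{-1}\succeq\bar{\mathbf R}_{\mathbf c}^{-1}$, we have $\mathbf A\preceq\bar{\mathbf R}_{\mathbf c}$ for every $\mathbf c$. Let $k\notin\mathcal E$ and $\boldsymbol\Psi_k=\mathbf T_0^{-1/2}(\boldsymbol\Sigma_k-\mathbf T)\mathbf T_0^{-1/2}$. The quadratic form of UE $k$ at $\mathbf c$ is at least the average over $\mathcal K_{\mathbf c}$, so $\mathbf c^H\boldsymbol\Psi_k\mathbf c\ge0$ on the net. As $\|\boldsymbol\Psi_k\|_2\le\kappa$, it follows that $\boldsymbol\Psi_k\succeq-(\delta/\kappa)\mathbf I$. Thus $\mathbf T\preceq(1+\delta)\boldsymbol\Sigma_k$, which proves (25).

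Next, fix a lattice of $\tau_d\times\tau_d$ Hermitian matrices that comes within spectral distance $\delta/2$ of every Hermitian matrix. Since $\mathbf T,\mathbf T_0\succeq\mathbf I$, it has points $\mathbf L\mathbf L^H$ and $\bar{\mathbf T}$ with
$$(1-2\delta)\mathbf T\preceq\mathbf L\mathbf L^H\preceq(1-\delta)\mathbf T,\qquad\mathbf T_0\preceq\bar{\mathbf T}\preceq2\mathbf T_0.$$
Together with (25) and $\mathbf T\preceq\mathbf T_0\preceq\kappa\boldsymbol\Sigma_k$, this gives the second part of (23). Give a lattice point $\mathbf S$ a weight proportional to $(1+\|\mathbf S\|_2)^{-\tau_d^2-1}$. The two points then contribute at most $C_\delta\Lambda$ to $H$.

Finally, let $\mathbf V$ be $\mathbf X$ stacked on $\mathbf I_{\tau_d}$, multiplied on the right by $\bar{\mathbf T}^{-1/2}$. Then $\|\mathbf V\|_F^2\le\tau_d$ and
$$\bar{\mathbf T}^{-1/2}\boldsymbol\Sigma_k\bar{\mathbf T}^{-1/2}=\mathbf V^H\mathrm{diag}(\mathbf R_k,\mathbf I)\mathbf V\succeq\mathbf I/(2\kappa).$$
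The $K\tau_d^2$ real parameters of these matrices are Hermitian forms of bounded norm in $\mathrm{vec}(\mathbf V)$. By Lemma 3 with accuracy $\epsilon/C$, all $K$ matrices can be approximated within spectral distance $\epsilon/(4\kappa)$ using one entry of a fixed list. The logarithm of the list size is at most $Cm\log(2+K/m)$. Add $\epsilon\mathbf I/(4\kappa)$ to each approximation and undo the normalization by $\bar{\mathbf T}$. This gives $\hat{\mathbf L}_k\hat{\mathbf L}_k^H$ as in (23).

Use uniform weights on this list and on the pairs $(\mathbf A,\mathcal E)$. Since $m\ge\log M$, we obtain (24). ∎

We retain only labels that arise from some transmitted signals. Every label then satisfies $\hat{\mathbf L}_k\hat{\mathbf L}_k^H\succeq\sigma_k^2\mathbf L\mathbf L^H$.

### 3) Two auxiliary laws

Fix a label $\theta$. Let $\mathbf u_t$ be column $t$ of $\mathbf X\mathbf L^{-H}$, and put
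$$\mu_{kt}=\mathbf u_t^H\hat{\mathbf h}_{kt},\qquad\tilde\mu_{kt}=\mu_{kt}/\sigma_k.$$
Let $\boldsymbol\Pi_t$ be the projector in $\mathbb C^K$ onto the span of the vectors $\mathbf s_{t'}^\star$, for uplink times $t'<t$, and the coordinate vectors of $\mathcal E$. Its rank is at most $C_\delta$. Define
$$\mathbf Y_t=(\mathbf I-\boldsymbol\Pi_t)\big[\mathbf A^{-1/2}\hat{\mathbf h}_{1t},\dots,\mathbf A^{-1/2}\hat{\mathbf h}_{Kt}\big]^T,\quad\text{so that}\quad(\mathbf I-\boldsymbol\Pi_t)\tilde{\boldsymbol\mu}_t=\mathbf Y_t(\mathbf A^{1/2}\mathbf u_t)^\star.\tag{26}$$
If $\tau_p\ge1$, set
$$\gamma=\frac{\tau_p\bar vM}{K^2},\qquad\gamma_0=\max(\gamma,\gamma_*),\qquad\nu=\frac{K\sqrt{\gamma\gamma_0}}{1+\gamma_0}.$$
Let $\boldsymbol\Gamma_t$ be obtained from $M\boldsymbol\Pi_t+\mathbf Y_t\mathbf Y_t^H/\nu$ by raising every eigenvalue below one to one. If $\tau_p=0$, let $\boldsymbol\Gamma_t=\mathbf I$.

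Now generate a transcript as follows. First draw independent vectors
$$\tilde{\mathbf n}_k\sim\mathcal N_{\mathbb C}(\mathbf 0,\hat{\mathbf L}_k\hat{\mathbf L}_k^H-\sigma_k^2\mathbf L\mathbf L^H).$$
At an uplink time, draw $\boldsymbol\xi_t\sim\mathcal N_{\mathbb C}(\mathbf 0,\mathbf I)$. At a downlink time, draw $\tilde{\mathbf z}_t$ and output entry $t$ of $\mathbf z_k=\sigma_k\mathbf L\tilde{\mathbf z}_k+\tilde{\mathbf n}_k$ for each $k$. There are two versions:

- The *ideal law* $p_\theta$ uses $\tilde{\mathbf z}_t\sim\mathcal N_{\mathbb C}(\tilde{\boldsymbol\mu}_t,\mathbf I)$.
- The *reference law* $q_\theta$ uses $\tilde{\mathbf z}_t\sim\mathcal N_{\mathbb C}(\mathbf 0,\boldsymbol\Gamma_t)$.

The matrix $\boldsymbol\Gamma_t$ involves only the label, the uplink signals, and the uplink innovations. Hence $q_\theta$ depends only on $\mathcal G$, and $q=\sum_\theta\pi_\theta q_\theta$ is admissible in (22).

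For $t\in\mathcal D$, let $\alpha_{\theta t}$ be the divergence $D_1$ between the laws of $\mathbf z_t$, given the earlier transcript, under $p$ and under $p_\theta$. Let
$$\omega_{\theta t}=D_\delta\big(\mathcal N_{\mathbb C}(\tilde{\boldsymbol\mu}_t,\mathbf I)\,\|\,\mathcal N_{\mathbb C}(\mathbf 0,\boldsymbol\Gamma_t)\big).$$
Given $\mathcal F_0$, both are functions of the transcript before time $t$. With $e^{-\infty}=0$, define
$$U_\theta=\frac p{p_\theta}e^{-\sum_t\alpha_{\theta t}},\qquad U'_\theta=\frac{p_\theta}p\Big(\frac{p_\theta}{q_\theta}\Big)^\delta e^{-\delta\sum_t\omega_{\theta t}}.$$
Successive conditioning gives $\mathbb E_p\{U_\theta\}\le1$.

To bound $\mathbb E_p\{U'_\theta\}$, let $Z$ be the likelihood ratio of the two generating procedures, with the variables $\tilde{\mathbf n}_k$ and $\tilde{\mathbf z}_t$ included. Under the reference procedure, $p_\theta/q_\theta=\mathbb E\{Z\mid\mathcal T\}$. Jensen's inequality and then successive conditioning give
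$$\mathbb E_p\{U'_\theta\}=\mathbb E_{q_\theta}\big\{(p_\theta/q_\theta)^{1+\delta}e^{-\delta\sum_t\omega_{\theta t}}\big\}\le\mathbb E_{q_\theta}\big\{Z^{1+\delta}e^{-\delta\sum_t\omega_{\theta t}}\big\}=1.$$
We also have the identity
$$\delta\log\frac p{q_\theta}=(1+\delta)\log U_\theta+\log U'_\theta+(1+\delta)\sum_t\alpha_{\theta t}+\delta\sum_t\omega_{\theta t}.$$
Use $q\ge\pi_{\theta_*}q_{\theta_*}$ and apply Lemma 2 twice. This yields
$$\mathbb E\Big\{\log\frac pq\Big\}\le\sum_{t\in\mathcal D}\mathbb E\{\omega_{\theta_*t}\}+\frac3\delta\Big(H+\sum_{t\in\mathcal D}\mathbb E\{\alpha_{\theta_*t}\}\Big).\tag{27}$$
From here on, all expectations are under the true law, and quantities that depend on the label are evaluated at $\theta_*$.

### 4) The true law is close to the ideal law

Under $p_\theta$, the residuals $\boldsymbol\varrho_k=\hat{\mathbf L}_k^{-1}(\mathbf z_k-\mathbf L\boldsymbol\mu_k)$ satisfy $\boldsymbol\varrho_t\sim\mathcal N_{\mathbb C}(\mathbf 0,\mathbf I)$ given the earlier transcript. Under $p$, (20) gives
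$$\boldsymbol\varrho_k=\mathbf D_k(\mathbf w_k+\mathbf e_k+\mathbf e'_k),\qquad\mathbf D_k=\hat{\mathbf L}_k^{-1}\mathbf L_k,\qquad\mathbf e'_k=(\mathbf u_{kt}^H\hat{\mathbf h}_{kt})_{t}-\mathbf L_k^{-1}\mathbf L\boldsymbol\mu_k.$$
Let $a_{kt}=[\mathbf D_k]_{tt}$. For a fixed label, $\boldsymbol\varrho_t$ is conditionally Gaussian. Its covariance is $\mathrm{diag}(\mathbf a_t)\mathbf C_t\mathrm{diag}(\mathbf a_t)$, and its mean has entries $\bar\varrho_{kt}=\varrho_{kt}-a_{kt}w_{kt}$.

By (23), $(1-\epsilon)\mathbf I\preceq\mathbf D_k\mathbf D_k^H\preceq\mathbf I$. The number $a_{kt}^2$ is a Schur complement in a principal submatrix of $\mathbf D_k\mathbf D_k^H$, so it lies in $[1-\epsilon,1]$. Multiplying the off-diagonal part of row $t$ of $\mathbf D_k$ by the adjoint of the preceding leading block gives an off-diagonal part of $\mathbf D_k\mathbf D_k^H$. That part has norm at most $\epsilon$, so the off-diagonal part of the row has norm at most $\epsilon/\sqrt{1-\epsilon}$. Consequently,
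$$\|\bar{\boldsymbol\varrho}_k\|^2\le C\big(\epsilon^2\|\mathbf w_k\|^2+\|\mathbf e_k\|^2+\|\mathbf e'_k\|^2\big).\tag{28}$$

If each $\hat{\mathbf h}_{kt}$ were replaced by the end-of-block sum $\hat{\mathbf h}_k=\sum_{t'\in\mathcal U}\mathbf d_{kt'}$, both terms of $\mathbf e'_k$ would equal $\mathbf L_k^{-1}\mathbf X^H\hat{\mathbf h}_k$ and cancel. Thus only increments with $t'>t$ contribute. By (23) and $\mathbf A\succeq C_\delta^{-1}\mathbf I$, the triangular matrix $\mathbf L^{-1}\mathbf L_k$ and its inverse have norms at most $C_\delta$. In particular, $\mathbf u_t$ is a combination of the $\mathbf u_{kt''}$, $t''\le t$, with coefficients bounded by $C_\delta$. Hence
$$\|\mathbf e'_k\|^2\le C_\delta\sum_{t\in\mathcal D}\ \sum_{t'\in\mathcal U,\ t'>t}|\mathbf u_{kt}^H\mathbf d_{kt'}|^2,$$
and (21) gives $\sum_k\mathbb E\{\|\mathbf e'_k\|^2\}\le C_\delta$.

Lemma 1, together with $\mathbf C_t\preceq\mathbf I$, gives
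$$\begin{aligned}\alpha_{\theta_*t}&\le-\log\det\mathbf C_t-\sum_k\log\big(a_{kt}^2(2-a_{kt}^2)\big)+2\|\bar{\boldsymbol\varrho}_t\|^2\\&\le-\log\det\mathbf C_t+2K\epsilon^2+2\|\bar{\boldsymbol\varrho}_t\|^2.\end{aligned}$$
Since $\mathbb E\{\|\mathbf w_t\|^2\}\le K$, Lemma 4 and (28) imply
$$\sum_{t\in\mathcal D}\mathbb E\{\alpha_{\theta_*t}\}\le C_\delta(K\epsilon^2+\Lambda).\tag{29}$$

### 5) The main term

If $\tau_p=0$, then $\omega_{\theta t}=0$. Otherwise we need the following estimate, proved in Appendix E.

**Lemma 6.** *For all sufficiently large $M$, we have $\mathbb E\{\|\mathbf Y_t\|_F^2\}\le(1+C\delta)\tau_p\bar vM=(1+C\delta)K^2\gamma$.*

Let $\psi(\lambda)=\log\lambda-1+1/\lambda$ for $\lambda\ge1$, and $\psi(\lambda)=0$ on $[0,1]$. Let $\lambda_i$ be the eigenvalues of $\mathbf Y_t\mathbf Y_t^H/\nu$. Apply Lemma 1 with $\boldsymbol\Gamma_t\succeq\mathbf I$, and use $-\delta^{-1}\log(1+\delta x)\le-x+\delta x$ for $0\le x\le1$. We get
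$$\omega_{\theta_*t}\le C_\delta\log M+\sum_{i=1}^K\psi(\lambda_i)+\delta\min\Big(K,\frac{\|\mathbf Y_t\|_F^2}\nu\Big)+(1+\delta)\tilde{\boldsymbol\mu}_t^H\boldsymbol\Gamma_t^{-1}\tilde{\boldsymbol\mu}_t.\tag{30}$$
The first term accounts for the range of $\boldsymbol\Pi_t$.

By (23), $\mathbf u_t^H\mathbf A\mathbf u_t\le1/(1-2\delta)$. Equations (26) and (19) then give
$$\mathbb E\{\tilde{\boldsymbol\mu}_t^H\boldsymbol\Gamma_t^{-1}\tilde{\boldsymbol\mu}_t\}\le\frac\nu{1-2\delta}+\frac{\mathbb E\{\|\tilde{\boldsymbol\mu}_t\|^2\}}M\le(1+4\delta)\nu+C_\delta.\tag{31}$$

The function $\psi$ is convex on $[0,2]$ and concave on $[2,\infty)$. Its tangent at $1+\gamma_0>2$ has intercept
$$c_0=\log(1+\gamma_0)-\frac{2\gamma_0}{1+\gamma_0},$$
which is non-negative because $\gamma_0\ge\gamma_*$. The tangent therefore lies above $\psi$ on all of $[0,\infty)$. By Lemma 6 and the definition of $\nu$,
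$$\mathbb E\Big\{\sum_i\psi(\lambda_i)\Big\}\le Kc_0+\frac{\gamma_0}{(1+\gamma_0)^2}\cdot\frac{(1+C\delta)K^2\gamma}\nu=Kc_0+(1+C\delta)\nu.\tag{32}$$

There are two cases.

- If $\gamma\ge\gamma_*$, then $\nu=K\gamma/(1+\gamma)$ and $Kc_0+2\nu=K\log(1+\gamma)$. Also $\nu\le K\le CN$.
- If $\gamma<\gamma_*$, then $c_0=0$ and $2\nu=K\sqrt{\gamma/\gamma_*}\log(1+\gamma_*)$. Both $\nu$ and $K^2\gamma/\nu$ are at most $CK\sqrt\gamma\le CN$.

In both cases $Kc_0+2\nu=Kf(\gamma)$, and (30)–(32) give
$$\mathbb E\{\omega_{\theta_*t}\}\le Kf(\gamma)+C\delta N+C_\delta\log M.\tag{33}$$

Insert (24), (29), and (33) into (27). By (8), $\tau_df(\gamma)\le\tau_cF(\bar vM/K^2)$ for every division of the block. By Jensen's inequality, the average of $\Lambda$ over blocks is at most $\log(2+C\rho^{\rm dl})\le C\log M$. Averaging over blocks and dividing by $\tau_c$ proves (16). ∎

## Appendix E – Proof of Lemma 6 in Appendix D

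In the case $\bar v=\kappa^2$, we have $\mathbf A^{-1}=\kappa\mathbf I$, and the claim follows from (19). Consider the case $\bar v=v$, with $M$ so large that $\|\mathbf G\|_2\le v+\delta$.

Write $\hat{\mathbf h}_{kt}=\mathbf R_k^{-1}\hat{\mathbf h}_{kt}+\mathbf b_{kt}$, where $\mathbf b_{kt}=\boldsymbol\Delta_k\mathbf R_k^{-1}\hat{\mathbf h}_{kt}$. By (18), the first part has the form $\sum_{t'<t}s_{kt'}^\star\mathbf v_{t'}$, with vectors $\mathbf v_{t'}$ that do not depend on $k$. The projector in (26) removes this part, as well as the rows in $\mathcal E$. Thus
$$\|\mathbf Y_t\|_F^2\le\sum_{k\notin\mathcal E}\|\mathbf A^{-1/2}\mathbf b_{kt}\|^2.\tag{34}$$

The pair $(\mathbf A,\mathcal E)$ is chosen after the block, so we first fix one of its possible values. The stacked vector $(\mathbf A^{-1/2}\mathbf b_{kt})_{k\notin\mathcal E}$ is then a sum of martingale increments $\boldsymbol\Theta_{t'}\boldsymbol\xi_{t'}$ over uplink times $t'<t$. Each $\boldsymbol\Theta_{t'}$ is $\mathcal F_{t'-1}$-measurable and has $M$ columns. It is a bounded matrix times $\mathbf E_{t'}$, so its spectral norm is at most $C_\delta$.

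The right side of (34) differs from $\sum_{t'<t}\|\boldsymbol\Theta_{t'}\|_F^2$ by a bounded number of terms of two kinds. The first are conditionally centered Gaussian quadratic forms whose matrices have Frobenius norm at most $C_\delta\sqrt M$. The second are conditionally Gaussian cross terms with standard deviation at most $C_\delta\sum_{t''\in\mathcal U,\,t''<t'}\|\boldsymbol\xi_{t''}\|$. For each fixed $r$, the difference therefore has $L^r$ norm at most $C_{\delta,r}\sqrt M$.

There are at most $M^{C_\delta}$ pairs. Taking $r$ sufficiently large shows that the expected maximum of the difference over all pairs is at most $C_\delta M^{3/4}$. Extending the sum of the $\|\boldsymbol\Theta_{t'}\|_F^2$ to the whole block and using (18), we obtain
$$\mathbb E\{\|\mathbf Y_t\|_F^2\}\le\mathbb E\Big\{\sum_{k\notin\mathcal E}\mathrm{tr}(\mathbf A^{-1}\boldsymbol\Phi_k)\Big\}+C_\delta M^{3/4},\qquad\boldsymbol\Phi_k=(\mathbf s_k^H\otimes\boldsymbol\Delta_k)\mathbf Q^{-1}(\mathbf s_k\otimes\boldsymbol\Delta_k).\tag{35}$$

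We now bound this sum for every realization. By (17), $\sum_k\boldsymbol\Phi_k\preceq\kappa^3\tau_p\mathbf I$. Since $\mathbf A^{-1}-\mathbf I$ is positive semidefinite with trace at most $\delta M$, replacing $\mathbf A^{-1}$ by $\mathbf I$ costs at most $C\delta M$.

Let $\mathcal L=\{k:\ell_k\le\delta^2\}$, which contains every $k\notin\mathcal E$. Define
$$\mathbf S=\mathbf I+\frac1\kappa\sum_{k\notin\mathcal L}\mathbf s_k\mathbf s_k^H+\sum_{k\in\mathcal L}\mathbf s_k\mathbf s_k^H,\qquad\tilde{\mathbf s}_k=\mathbf S^{-1/2}\mathbf s_k,\qquad\mathbf W=\sum_{k\in\mathcal L}\tilde{\mathbf s}_k\tilde{\mathbf s}_k^H\otimes\boldsymbol\Delta_k.$$
Then $\sum_{k\in\mathcal L}\tilde{\mathbf s}_k\tilde{\mathbf s}_k^H\preceq\mathbf I$, and $\|\tilde{\mathbf s}_k\|^2\le\kappa\delta^2$ for $k\in\mathcal L$. Assumption 1 gives
$$(\mathbf S^{-1/2}\otimes\mathbf I)\,\mathbf Q\,(\mathbf S^{-1/2}\otimes\mathbf I)\succeq\mathbf I+\mathbf W\succeq\mathbf I/\kappa,$$
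and hence $(\mathbf I+\mathbf W)^{-1}\preceq\mathbf I+\kappa|\mathbf W|$. Applying (6) to each $M\times M$ block of $\mathbf W$ gives
$$\|\mathbf W\|_F^2\le M\|\mathbf G\|_2\sum_{k\in\mathcal L}\|\tilde{\mathbf s}_k\|^4\le C\delta^2M,$$
so $\mathrm{tr}|\mathbf W|\le\sqrt{M\tau_p}\,\|\mathbf W\|_F\le C\delta M$.

The matrix $\mathbf Z=\sum_{k\in\mathcal L}\tilde{\mathbf s}_k\tilde{\mathbf s}_k^H\otimes\boldsymbol\Delta_k^2$ satisfies $\mathbf 0\preceq\mathbf Z\preceq\kappa^2\mathbf I$ and $\mathrm{tr}(\mathbf Z)\le(v+\delta)M\tau_p$. Therefore
$$\sum_{k\in\mathcal L}\mathrm{tr}(\boldsymbol\Phi_k)\le\mathrm{tr}\big((\mathbf I+\mathbf W)^{-1}\mathbf Z\big)\le\mathrm{tr}(\mathbf Z)+\kappa^3\,\mathrm{tr}|\mathbf W|\le vM\tau_p+C\delta M.$$
Inserting this into (35) proves the lemma for all sufficiently large $M$. ∎
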